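\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{conj}[defin]{Conjecture}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[The Scope of Wachspress' Conjecture]{The Scope of Wachspress' Conjecture and the Ovals of Adjoint Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2010]{Primary: 14H50, 14P10, 14P25}

\begin{abstract}
A regular polypol is a plane region bounded by arcs of rational curves that stay out of its interior. Wachspress conjectured that its adjoint curve stays out as well, and Br\"user recently found a counterexample bounded by three conics. We determine all sequences of boundary degrees for which the conjecture holds: those of total degree at most five, those consisting of lines and conics with no two conics adjacent, and those consisting of one cubic and lines. For every other sequence we construct a counterexample. The simplest is bounded by two parabolas and two lines.

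We also prove Br\"user's refinement of the conjecture, and we measure how badly the original can fail. Every arrangement of ovals occurs as the part of an adjoint inside a regular polycon, and the number of such ovals can be quadratic in the degree.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Polypols} are plane regions with curved algebraic sides. They are called \emph{polycons} if all sides lie on lines or conics. Wachspress \cite{Wac75,Wac16} used them as finite elements and equipped them with rational basis functions. The common denominator of these functions defines the \emph{adjoint} curve.

The construction is only useful if the adjoint avoids the region. \emph{Wachspress' Conjecture} asserts that it does so whenever the polypol is regular. Br\"user \cite{Bru26} disproved this with a polycon bounded by three conics, whose adjoint has one oval in the interior, and he proposed a refined conjecture in its place.

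This raises two questions. For which degrees of the boundary curves is the conjecture true? And what can the adjoint look like inside the region when it is false? We answer the first question completely. For the second, we find all possible arrangements of ovals and the order of growth of their number.

\subsection{Outline of the Article}

The main result is the classification in \Cref{thm:main}. It is stated in \Cref{sec:polypols}, together with a counterexample that can be checked by hand (\Cref{ex:parabolas}), a criterion that implies Br\"user's refined conjecture (\Cref{thm:chord}), and the result on ovals (\Cref{thm:ovals}).

All proofs work with the canonical function of a polypol, whose numerator is the adjoint. \Cref{sec:canonical} describes its restriction to a line and its behaviour under two modifications of the boundary. The positive results follow in \Cref{sec:positive}, and \Cref{sec:negative} completes the classification. The ovals are constructed in \Cref{sec:ovals}.

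\section{Polypols, Adjoints, and Wachspress' Conjecture}\label{sec:polypols}

\subsection{Polypols and their Adjoints}

We follow \cite{KPR25} and \cite{Bru26}. All our polypols are real and rational, and indices are read cyclically.

\begin{defin}[Regular polypol]
A \emph{polypol} $\cP$ with $n\geq2$ sides consists of
\begin{enumerate}
\item distinct irreducible real rational curves $C_1,\dots,C_n\subset\pp^2$,
\item real \emph{vertices} $v_{i,i+1}$, in which $C_i$ and $C_{i+1}$ are smooth and transversal, and which lie on no other $C_j$,
\item arcs $\sigma_i\subset C_i(\R)$ from $v_{i-1,i}$ to $v_{i,i+1}$, called \emph{sides}, whose union $\partial\cP$ bounds a closed region $\cP_{\geq0}\subset\pp^2(\R)$ with non-empty interior $\cP_{>0}$, the components of which are simply connected.
\end{enumerate}
It is \emph{regular} if the curve $C=\bigcup_iC_i$ does not meet $\cP_{>0}$ and has no singular points on $\partial\cP$ other than the vertices.
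\end{defin}

For a regular polypol, $\cP_{\geq0}$ is a closed disc and all its angles are less than $\pi$. The \emph{type} of $\cP$ is the cyclic sequence $(d_1,\dots,d_n)$ with $d_i=\deg C_i$, and its \emph{degree} is $d=\sum_id_i$. A \emph{polycon} has $d_i\leq2$ for all $i$. The singular conics permitted in \cite{Bru26} count here as two lines.

The singular points of $C$ that are not vertices are called \emph{residual}. By \cite[Proposition 2.2]{KPR25} there is a unique curve $A$ of degree $d-3$ that contains the conductor scheme of $C$ at each residual point. This is the \emph{adjoint}. It passes through all residual points and through no vertex. If the residual points are nodes, then passing through them characterizes $A$.

\subsection{Wachspress' Conjecture}

\begin{conj}[{\cite{Wac80}, \cite[Conjecture 3.4]{KPR25}}]\label{conj:W}
The adjoint of a regular polypol $\cP$ does not meet $\cP_{\geq0}$.
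\end{conj}

The conjecture is known for convex polygons, where the adjoint is a hyperbolic curve, and in degree at most five. It is also known for 33 of the 44 configurations of three ellipses. For these results see \cite{Wac16} and \cite[\S3]{KPR25}. For convex polycons with a single conic side it follows from the complete monotonicity proved by Mazzucchelli and Raman \cite{MR25}, who conjecture that property for all convex polycons. The counterexample \cite[Theorem 2.11]{Bru26} has type $(2,2,2)$. Two conics are in fact enough.

\begin{ex}[Two parabolas and two lines]\label{ex:parabolas}
Take the curves
\[
x=y^2,\qquad y=x^2,\qquad x-y=-30,\qquad x-y=30.
\]
The curved sides are $\{(t^2,t)\}$ and $\{(t,t^2)\}$ for $-5\leq t\leq0$. The straight sides are the rays from $(25,-5)$ and $(-5,25)$ in direction $(-1,-1)$, which meet in a vertex at infinity. The function $x-y$ is monotone along the union of the curved sides, so this arc cuts the strip $|x-y|\leq30$ in two. Let $\cP_0$ be the part containing the ray $x=y\leq0$.
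\end{ex}

\begin{prop}\label{prop:parabolas}
The polycon $\cP_0$ is regular of type $(2,2,1,1)$. Its adjoint is defined by
\[
\alpha=x^3+y^3-7xy(x+y)+43(x^2+y^2)-182xy-36(x+y)+180,
\]
and $\alpha$ changes sign in the interior of $\cP_0$.
\end{prop}

\begin{proof}
The other three curves meet the parabola $(t^2,t)$ in the roots of $t(t^3-1)$, $t^2-t+30$ and $(t+5)(t-6)$. These eight roots are distinct, and the two lines meet only in a vertex. By the symmetry $x\leftrightarrow y$, all singular points of $C$ are nodes, and the real residual points are $(1,1)$, $(36,6)$ and $(6,36)$. None of them lies on a side. On each of the four curves, the complement of the side is therefore a connected arc that avoids $\partial\cP_0$. It contains $(36,6)$ or $(6,36)$, so it lies outside the region. This proves regularity.

The polynomial $\alpha$ is symmetric and satisfies
\[
\alpha(t^2,t)=(t^3-1)(t-6)(t^2-t+30).
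\]
Hence it vanishes in all residual points and defines the adjoint. Finally, $\alpha(-s,-s)=12(s+1)(s^2-9s+15)$ equals $72\cdot 2+24=168$ at $s=1$ and $-300$ at $s=4$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\tau=(d_1,\dots,d_n)$ be a sequence of $n\geq2$ positive integers with sum $d$. Wachspress' Conjecture holds for all regular polypols of type $\tau$ if and only if one of the following is satisfied:
\begin{enumerate}
\item[(a)] $d\leq5$;
\item[(b)] all $d_i\leq2$, and no two cyclically adjacent entries equal $2$;
\item[(c)] one entry equals $3$ and all others equal $1$.
\end{enumerate}
\end{thm}

Thus a type of polycons admits a counterexample exactly when $d\geq6$ and two conics are adjacent. The cyclic order matters: the conjecture fails for $(2,2,1,1)$ and holds for $(2,1,2,1)$.

Case (b) comes from a finer statement. We call a conic side \emph{convex} if $\cP_{>0}$ lies inside the conic, and \emph{concave} otherwise. Its \emph{chord} is the segment inside the conic that joins its end points.

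\begin{thm}\label{thm:chord}
Let $\cP$ be a regular polycon. Suppose that for each concave side, the line through its end points does not meet $\cP_{>0}$. Then Wachspress' Conjecture holds for $\cP$. The hypothesis is satisfied in each of the following cases:
\begin{enumerate}
\item no two concave sides are adjacent;
\item replacing any one concave side with a straight side yields a regular polycon.
\end{enumerate}
\end{thm}

Part (2) proves Br\"user's refined conjecture \cite[Conjecture 2.12]{Bru26}, which assumes regularity after the replacement of any conic side, or of any two adjacent straight sides. Part (1) is sharp, since $\cP_0$ has exactly two concave sides. The idea of reducing to a convex region by passing to chords is due to Wachspress; see the account of his tentative proof in \cite[Remark 2.13]{Bru26}.

\subsection{Ovals in the Interior}

By an \emph{oval} of the adjoint we mean a smooth connected component of $A(\R)$ that bounds a disc.

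\begin{thm}\label{thm:ovals}\
\begin{enumerate}
\item Let $Z$ be a union of $k\geq1$ disjoint circles in $\R^2$. There is a regular polycon of degree $8k-1$ whose adjoint $A$ is smooth in $\cP_{>0}$ and for which the pair $(\cP_{>0},A(\R)\cap\cP_{>0})$ is homeomorphic to $(\R^2,Z)$.
\item Let $N(d)$ be the largest number of ovals that the adjoint of a regular polycon of degree at most $d$ can have in the interior. Then
\[
\tfrac18d^2-O(d^{3/2})\leq N(d)\leq\tfrac12d^2.
\]
\end{enumerate}
\end{thm}

The upper bound is Harnack's. We do not determine the optimal constant in (2).

\section{Preliminaries on Canonical Functions}\label{sec:canonical}

\subsection{Residues}

From now on all polypols are regular. Since $\cP_{\geq0}$ is a disc, its preimage in $\R^3\setminus\{0\}$ has two components. We fix one of them and call it $\hP$. We write the side $\sigma_i$ as the image of $[0,\infty]$ under a birational parametrization $\gamma_i\colon\pp^1\to C_i$. Here $\gamma_i(t)$ is a vector of real polynomials of degree $d_i$ with $\gamma_i(t)\in\hP$ for $t\geq0$. We orient the sides so that $\hP$ lies to the left, that is, $\det(\gamma_i,\gamma_i',p)>0$ whenever $p$ points inwards. Any such parametrized piece of a rational curve is called an \emph{arc}.

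A homogeneous rational function $F$ of degree $-3$ on $\C^3$ defines a rational $2$-form on $\pp^2$. Suppose this form has only simple poles, and its residue along each irreducible curve is the sum of the forms $dt/t$ of those arcs $\gamma_j$ that lie on the curve. Then we write $\partial F=\sum_j\gamma_j$. Explicitly, the arc $\gamma$ contributes
\begin{equation}\label{eq:res}
\frac{1}{s\,t\,\det(\gamma(t),\gamma'(t),p)}
\end{equation}
to the polar part of $F(\gamma(t)+sp)$ at $s=0$.

\begin{prop}[{\cite[Theorem 2.15]{KPR25}}]\label{prop:canonical}
Let $f$ be an equation of $C$. For a suitably scaled equation $\alpha$ of the adjoint, the \emph{canonical function} $\Omega_\cP=\alpha/f$ satisfies $\partial\Omega_\cP=\sum_i\gamma_i$.
\end{prop}

There are no holomorphic $2$-forms on $\pp^2$, so $F$ is determined by its residues. In particular, canonical functions are additive under subdivision (see \cite[\S2.4]{KPR25}). By \eqref{eq:res}, the adjoint misses the open sides, and $\Omega_\cP$ is positive in $\hP$ near them. Hence \Cref{conj:W} holds for $\cP$ if and only if $\Omega_\cP>0$ in the interior of $\hP$. In an affine chart we identify $\Omega_\cP$ with the coefficient of $dx\wedge dy$.

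Let $\partial F=\sum_j\gamma_j$, and let $p\in\R^3$ lie on none of the curves. Let $m$ be the line spanned by $p$ and a second real vector $e$. We give $m$ the coordinate $u\mapsto e+up$, so that $p$ is the point $u=\infty$. Assume that $m$ is transversal to the parametrized curves and avoids the end points of the arcs. Let $k$ index the pairs $(j,t_k)$ with $t_k\in\C$ and $\gamma_j(t_k)\in m$, and put
\begin{equation}\label{eq:rk}
\gamma_j(t_k)=\lambda_k(e+u_kp),\qquad r_k=\frac{\lambda_k^2}{t_k\det(\gamma_j(t_k),\gamma_j'(t_k),p)}.
\end{equation}

\begin{lem}\label{lem:line}
We have $F(e+up)=\sum_kr_k/(u-u_k)$. For every monic quadratic polynomial $q$,
\begin{equation}\label{eq:sum}
F(p)=\sum_kr_k\,q(u_k).
\end{equation}
\end{lem}

\begin{proof}
By continuity in $e$, we may assume that $m$ avoids the singular points of the union of the curves. By \eqref{eq:res} and homogeneity, $F(e+up)$ has the stated polar parts. Moreover $F(e+up)=F(p)u^{-3}+O(u^{-4})$ as $u\to\infty$. This gives the partial fraction expansion, together with $\sum r_k=\sum r_ku_k=0$ and $\sum r_ku_k^2=F(p)$.
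\end{proof}

\begin{rem}\label{rem:sign}
Suppose $\gamma_j$ lies on a line with $p$ to its left, or on a conic whose inside lies to the left and contains $p$. Then its parameters $t_k$ are real and the determinant in \eqref{eq:rk} is positive. So $r_k>0$ if the intersection point lies on the arc, and $r_k<0$ otherwise.
\end{rem}

\subsection{Splitting and Merging Sides}

In the next two lemmas, $p$ is a fixed interior point of $\hP$.

\begin{lem}[Splitting]\label{lem:split}
Suppose $d_i=1$. For small $\eps>0$ there are regular polypols $\cP_\eps$ containing $p$ in their interior, whose type arises by replacing $d_i$ with $1,1$, and which satisfy $\Omega_{\cP_\eps}(p)<\Omega_\cP(p)$ and $\Omega_{\cP_\eps}(p)\to\Omega_\cP(p)$ as $\eps\to0$.
\end{lem}

\begin{proof}
Let $l$ be an equation of $C_i$ that is positive in the interior of $\hP$. Attach to $\sigma_i$ a triangle $T$ whose apex lies at distance $\eps$ outside a fixed inner point of $\sigma_i$. The line $C_i$ meets $\cP_{\geq0}$ only in $\sigma_i$, and the neighbouring curves cross it transversally. So for small $\eps$, the two new lines meet $\cP_{\geq0}\cup T$ only in the new sides, and the other curves meet $T$ only in the ends of $\sigma_i$. Thus the union is a regular polypol $\cP_\eps$.

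Choose equations $l',l''$ of the new lines that tend to $l$. Then
\[
\Omega_{\cP_\eps}-\Omega_\cP=\Omega_T=-\frac{|\det(l,l',l'')|}{l\,l'\,l''},
\]
which is negative at $p$ and tends to zero there.
\end{proof}

The second operation is the classical smoothing of a node, applied to a vertex.

\begin{lem}[Merging]\label{lem:merge}
Suppose $n\geq3$. For small $\eps>0$ there are regular polypols $\cP_\eps$ of type $(d_1+d_2,d_3,\dots,d_n)$ containing $p$ in their interior, with $\Omega_{\cP_\eps}(p)\to\Omega_\cP(p)$ as $\eps\to0$.
\end{lem}

\begin{proof}
After scaling, the leading coefficient of $\gamma_1$ and the constant coefficient of $\gamma_2$ are the same vector $v$, representing $v_{12}$. Put $\varphi_1(s)=s^{d_1}\gamma_1(1/s)-v$ and $\varphi_2(s)=\gamma_2(s)-v$. Then
\[
\gamma_\eps(t)=t^{d_1}\bigl(v+\varphi_1(1/t)+\varphi_2(\eps t)\bigr)
\]
is a polynomial map of degree $d_1+d_2$, and it runs from $v_{n1}$ at $t=0$ to $v_{23}$ at $t=\infty$.

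By transversality, $(s_1,s_2)\mapsto[v+\varphi_1(s_1)+\varphi_2(s_2)]$ defines holomorphic coordinates near $v_{12}$, compatible with conjugation, on some bidisc $|s_1|,|s_2|\leq\rho$. In these coordinates $C$ is given by $s_1s_2=0$, and $\cP_{\geq0}$ is the positive quadrant. As a map to $\pp^2$, the curve $\gamma_\eps$ behaves as follows.
\begin{enumerate}
\item For $|t|\leq1/\rho$ it converges to $\gamma_1$, uniformly with derivatives.
\item For $|t|\geq\rho/\eps$ it converges in the same sense to $\gamma_2$, after the substitution $t\mapsto t/\eps$.
\item In between it traces the hyperbola $s_1s_2=\eps$.
\end{enumerate}

Replace $\sigma_1\cup\sigma_2$ with $\gamma_\eps([0,\infty])$. Near $v_{12}$ the new region is $\{s_1,s_2>0,\ s_1s_2\geq\eps\}$, and it meets the hyperbola only for $t>0$. Along the rest of $\partial\cP$, the old parametrizations are embeddings that cross transversally at the vertices. Outside a neighbourhood of $[0,\infty]$, all complex parameter values are mapped to points at positive distance from $\cP_{\geq0}$. These properties survive the small perturbations (1) and (2). Hence each inner point of the new side has a single, unramified preimage. So $\gamma_\eps$ is birational onto a curve of degree $d_1+d_2$, and we obtain a regular polypol $\cP_\eps$.

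Now fix a general line $m$ through $p$. Its intersection points with $\gamma_\eps$ belong to the ranges (1) and (2), and they converge to its intersection points with $\gamma_1$ and $\gamma_2$. The numbers $u_k$ and $r_k$ in \eqref{eq:rk} do not change if $t$ is rescaled or if $\gamma_j$ is multiplied by a scalar function. So they converge as well, and \eqref{eq:sum} gives the claim.
\end{proof}

\section{Results on Positivity}\label{sec:positive}

\subsection{Polycons}

The following lemma counts signs along a line. It is in the spirit of the hyperbolicity of adjoints of convex polygons \cite[\S3.2]{KPR25}.

\begin{lem}\label{lem:convex}
Let $\partial F=\sum_j\gamma_j$, where the arcs lie on lines and conics. For each $j$, let $K_j\subset\R^3$ be a closed half-space or a closed convex quadratic cone which is bounded by the curve of $\gamma_j$ and lies to its left. If all arcs lie in $Q=\bigcap_jK_j$, then $F\geq0$ in the interior of $Q$. The inequality is strict if the union of the curves has degree at least three.
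\end{lem}

\begin{proof}
Let $p$ be an interior point of $Q$ and $m$ a general line through $p$. By convexity, $m$ meets the image of $Q$ in a set $\{u\leq u_-\}\cup\{\infty\}\cup\{u\geq u_+\}$ with $u_-\leq u_+$. No curve meets the interior of $Q$, so all $u_k$ lie in $[u_-,u_+]$. Points on the arcs have $u_k=u_\pm$, and all other points have $r_k<0$ by \Cref{rem:sign}. Hence every term of
\[
F(p)=\sum_kr_k(u_k-u_-)(u_k-u_+)
\]
is non-negative. If the $u_k$ take at least three values, then some term is positive.
\end{proof}

\begin{proof}[Proof of \Cref{thm:chord}]
For a concave side $\sigma_j$, let $S_j$ be the region between $\sigma_j$ and its chord, lifted to the convex cone spanned by $\gamma_j$. It is a regular polycon of degree three. So $\Omega_{S_j}=1/(l_jc_j)$, where $l_j$ and $c_j$ are equations of the line and the conic that are positive inside this cone. In the interior of $\hP$ we have $c_j<0$ by concavity. There we also have $l_j>0$, because $l_j$ has no zero by hypothesis and is positive along the open side $\sigma_j$. Thus $\Omega_{S_j}<0$ in the interior of $\hP$.

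Put $F=\Omega_\cP+\sum_j\Omega_{S_j}$, where the sum runs over the concave sides. Then $\partial F$ arises from $\partial\cP$ by replacing each concave side with its chord. For a chord take $K_j=\{l_j\geq0\}$. For a straight or convex side take the half-space or cone that contains $\hP$. The intersection $Q$ of these sets is convex and contains $\hP$, so it contains the chords too. By \Cref{lem:convex}, $F\geq0$ in the interior of $\hP$. If there is a concave side, then $\Omega_\cP>F\geq0$. Otherwise $\Omega_\cP=F>0$ by the strict part of the lemma.

It remains to check the hypothesis in the two special cases. Let $\sigma$ be a concave side with end points $a,b\in\hP$, and let $L$ be the line through them. The chord lies inside the conic, so it misses $\cP_{>0}$.

(1) The neighbours of $\sigma$ are straight or convex. Let $W\supset\hP$ be the intersection of their half-spaces or cones. Then $a$ and $b$ lie on the boundary of $W$. If the plane over $L$ meets the interior of $W$, it cuts out a planar convex cone whose relative interior lies in the interior of $W$. So $a$ and $b$ span the boundary rays of this cone, which is therefore the cone over the chord. Hence $L$ misses $\cP_{>0}$.

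(2) The new polycon is regular, so $L$ meets the other sides only in $a$ and $b$. Thus $L\cap\partial\cP=\{a,b\}$, and the complement of the chord in $L$ is either disjoint from $\cP_{>0}$ or contained in it. In the latter case it forms with $\sigma$ a loop in the disc $\cP_{\geq0}$ that is homotopic to $L$. This is impossible, because $L$ is not contractible in $\pp^2(\R)$.
\end{proof}

\subsection{One Cubic Side}

\begin{prop}\label{prop:cubic}
Wachspress' Conjecture holds for type $(3,1,\dots,1)$ with at least three lines.
\end{prop}

\begin{proof}
It suffices to prove $\Omega_\cP(p)\geq0$ for general interior points $p$ and all $\cP$ of such types. Indeed, the inequality then holds at all interior points by continuity, and \Cref{lem:split} gives $\Omega_\cP(p)>\Omega_{\cP_\eps}(p)\geq0$.

The lines are not concurrent, so they bound a convex polygon containing $\cP_{\geq0}$. The straight sides cover its boundary, except for two segments that join the end points $a,b$ of the cubic side to one corner. Cutting off this corner along the line through $a$ and $b$ leaves a convex polygon $\cP'$ with the same vertices as $\cP$. Let $l$ and $c$ be equations of this line and of the cubic. Comparing residues gives
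\[
G:=\Omega_\cP-\Omega_{\cP'}=\frac{\lambda}{l\,c}
\]
for a linear form $\lambda$. Let $N$ be the singular point of the cubic. It is real and lies outside $\cP_{\geq0}$, and $l(N)\neq0$ by B\'ezout's theorem. The residue of $G$ along the cubic has no pole above $N$, so $\lambda(N)=0$.

Let $m$ be the line through $p$ and $N$. It meets the cubic in one further point $S$, and the line $l=0$ in a point $Z$. Since $p$ is general, $N,S,Z$ are distinct, $Z\notin C$, and $m$ avoids the vertices. On $m$ we have
\begin{equation}\label{eq:G}
G(e+up)=\frac{G(p)}{(u-u_N)(u-u_S)(u-u_Z)}.
\end{equation}
The line $m$ crosses $\partial\cP$ an even number of times. It crosses the cubic side at most once and the straight sides at most twice. Hence it meets $\cP_{\geq0}$ in a single segment
\[
I=\{u\leq u_-\}\cup\{\infty\}\cup\{u\geq u_+\}.
\]
By regularity, all points of $C\cap m$ lie in $[u_-,u_+]$. Put $q(u)=(u-u_-)(u-u_+)$, and expand $\Omega_{\cP'}$ on $m$ by \Cref{lem:line}. By \Cref{rem:sign}, each line $C_i$ contributes a term $r_kq(u_k)\geq0$ to \eqref{eq:sum}. Let $r_Z$ be the residue of $\Omega_{\cP'}(e+up)$ at $u_Z$. We distinguish two cases.

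\emph{Both ends of $I$ lie on straight sides.} Then $I=m\cap\cP'_{\geq0}$. So $u_-<u_Z<u_+$, we have $r_Z<0$, and $\Omega_{\cP'}(p)\geq r_Zq(u_Z)$. Since $\Omega_\cP$ has no pole at $Z$, \eqref{eq:G} gives $G(p)=-r_Z(u_Z-u_N)(u_Z-u_S)$. Therefore
\[
\Omega_\cP(p)\geq r_Z\bigl(q(u_Z)-(u_Z-u_N)(u_Z-u_S)\bigr).
\]
The bracket is non-positive because $u_N,u_S\in[u_-,u_+]$. So $\Omega_\cP(p)\geq0$.

\emph{One end of $I$ is $S$.} Replacing $e$ with $-e$ if necessary, we may assume $u_S=u_+$. The function $\Omega_\cP$ is positive near the side, so \eqref{eq:G} has a positive residue at $u_S$. As $u_N<u_S$, the number $G(p)$ has the sign of $u_S-u_Z$.

If $Z\notin I$, then $u_Z<u_S$ and $G(p)>0$. Moreover, $l$ does not vanish on $I$, and the other end of $I$ lies on a straight side. So $p$ is an interior point of $\cP'$, and $\Omega_{\cP'}(p)>0$ by \Cref{lem:convex}. Hence $\Omega_\cP(p)>0$.

If $Z\in I$, then $u_Z>u_S>u_N$ or $u_Z<u_N<u_S$. In both situations the residue
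\[
r_N=\frac{G(p)}{(u_N-u_S)(u_N-u_Z)}
\]
of \eqref{eq:G} at $u_N$ is negative. The identity \eqref{eq:sum} applies to the partial fraction expansion of $\Omega_\cP=\Omega_{\cP'}+G$ on $m$, because it only uses the behaviour at $u=\infty$. The terms at $Z$ cancel, the term at $S$ vanishes, and all other terms are non-negative. So again $\Omega_\cP(p)\geq0$.
\end{proof}

\subsection{Small Degree}

For completeness we include the known case (a).

\begin{lem}\label{lem:small}
Wachspress' Conjecture holds for $d\leq5$.
\end{lem}

\begin{proof}
The adjoint has degree at most two, so $A(\R)$ is connected or empty. It avoids $\partial\cP$. If it meets $\cP_{>0}$, it is therefore contained in $\cP_{>0}$. This is impossible for a line. For $d=5$, normalizing $C$ at the residual points lowers the arithmetic genus from $6$ to $1$, since the result is a cycle of smooth rational curves. So the $\delta$-invariants of the residual points add up to $5$, and one of these points is real. It lies on $A$ and outside $\cP_{>0}$.
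\end{proof}

\section{Counterexamples of All Remaining Types}\label{sec:negative}

Besides \Cref{ex:parabolas} we need one more example. In it, a narrow parabola covers the isolated real point of a cubic.

\begin{ex}\label{ex:cubic}
Put $f=y^2+x^2-x^3$ and $c=2x-1+64y^2$. The real locus of $f$ consists of the origin and the branch $(x,y)=(1+t^2,t+t^3)$. This branch and the parabola $c=0$ are graphs over the $y$-axis, and the parabola lies strictly to the left. Let $\cP_1$ be the region between them for $|y|\leq2$. It does not contain the origin, since $c(0,0)<0$. So $\cP_1$ is regular of type $(3,1,2,1)$. We claim that
\[
\Omega_{\cP_1}=\frac{1}{4-y^2}\left(\frac{2(2x^2+2x+y^2)}{f}+\frac{8}{c}\right).
\]
The right-hand side is a quartic divided by $(4-y^2)fc$, so there is no pole along the line at infinity. On the cubic we have
\[
2x^2+2x+y^2=(1+t^2)(t^4+3t^2+4),\qquad 4-y^2=(1-t^2)(t^4+3t^2+4),
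\]
and $dy/(-f_x)=dt/(1+t^2)$. Up to orientation, the residues along the cubic, the parabola and either line are therefore
\[
\frac{2\,dt}{1-t^2},\qquad\frac{4\,dy}{4-y^2},\qquad\frac{dx}{2-x}+\frac{dx}{x+255/2}.
\]
These are the logarithmic forms with residues $\pm1$ at the ends of the respective sides. The orientations are correct, because the function is positive on the inner side of each arc. This proves the claim. At the interior point $(-\frac12,\frac12)$, the bracket equals $-\frac45+\frac47<0$.
\end{ex}

\begin{proof}[Proof of \Cref{thm:main}]
Cases (a) and (b) are \Cref{lem:small} and \Cref{thm:chord}(1). Case (c) is \Cref{prop:cubic}, or \Cref{lem:small} if there are at most two lines.

Call a type \emph{bad} if some regular polypol of this type has a canonical function with a negative value in the interior. The conjecture fails for every bad type. Write $1^k$ for $k$ entries equal to $1$. By \Cref{prop:parabolas}, \Cref{ex:cubic} and \Cref{lem:split}, the types
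\[
(2,2,1^k)\quad(k\geq2)\qquad\text{and}\qquad(3,1^a,2,1^b)\quad(a,b\geq1)
\]
are bad. By \Cref{lem:merge}, a bad type with at least three entries stays bad when two adjacent entries are replaced with their sum. So it suffices to refine each $\tau$ violating (a), (b) and (c) to one of the types displayed. In each case below, all entries not mentioned are split into ones.

If some $d_i\geq4$, split it as $2,2,1^{d_i-4}$. If $d_i,d_{i+1}\geq2$, split them as $1^{d_i-2},2$ and $2,1^{d_{i+1}-2}$. Both cases give $(2,2,1^{d-4})$, and $d-4\geq2$.

Otherwise all entries are at most $3$, and no two entries larger than $1$ are adjacent. Since (b) fails, some entry equals $3$, and we keep it. Since (c) fails, another entry $d_j$ is at least $2$, and we split it as $2,1^{d_j-2}$. This gives $(3,1^a,2,1^b)$ with $a,b\geq1$.
\end{proof}

\section{Constructing Ovals}\label{sec:ovals}

\subsection{Teeth}

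The polycon $\cP_0$ of \Cref{ex:parabolas} misses the projective line $x+y=21$. So we can choose new affine coordinates $(x,y)$ in which $\cP_0$ is bounded, lies in $\{x\geq0\}$, and has $E=\{0\}\times[0,1]$ as a side. Let $\Omega_0$ be its canonical function.

Consider a line through an interior point with $\Omega_0<0$. The adjoint polynomial has constant sign on $\partial\cP_0$ and degree three. So it has an even number of zeros on this line inside $\cP_0$, hence exactly two simple ones, one on each side of the point. Thus the zero set of $\Omega_0$ in the interior is a single oval, along which $\nabla\Omega_0\neq0$. Fix a smooth closed disc $D$ in the interior of $\cP_0$ that has this oval in its interior. Then $\Omega_0>0$ on $\partial D$ and on the rest of the interior of $\cP_0$ outside $D$.

For $b,\kappa\in\R$ and $a,\eta>0$, put
\[
c=(y-b-\kappa x)^2+ax-\eta^2,\qquad T=\{x\geq0,\ c\leq0\},\qquad g=\frac{2\eta}{x\,c}.
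\]
We call $T$ a \emph{tooth} of slope $\kappa$ with base $\{0\}\times[b-\eta,b+\eta]$. It lies in the strip $|y-b-\kappa x|\leq\eta$ and in $\{x\leq\eta^2/a\}$. It is a polycon of degree three, and the residue along its base shows that $\Omega_T=-g$. The function $g$ is positive on $\{x>0\}\setminus T$.

\begin{lem}\label{lem:teeth}
Let $T_1,\dots,T_k\subset(\cP_0)_{\geq0}$ be teeth with bases in $E$ that avoid $D$ and the other three sides. Suppose that any two are disjoint, or meet only in a common end point of their bases, where their parabolas are transversal. Let $s$ be the number of components of the complement of the bases in $E$.

Then there are regular polycons of degree $5+2(k+s)$ with $D$ in their interior, whose canonical functions are positive in the interior outside $D$ and approximate $\Omega_0+\sum_jg_j$ arbitrarily well in $C^1(D)$.
\end{lem}

\begin{proof}
Over each of the $s$ gaps, place a tooth with $\kappa=0$ and $a$ large. As $a\to\infty$, these teeth become flat, their base angles tend to zero, and their functions $g$ tend to zero in $C^1(D)$. So for large $a$, they meet the other teeth and the other three boundary curves only transversally in end points of their bases.

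Remove all $k+s$ teeth from $\cP_0$ and take the closure. Each parabola meets $\{x\geq0\}$ only in the boundary of its own tooth. Hence the result is a regular polycon, in which one line has been replaced with $k+s$ conics. By additivity, its canonical function is $\Omega_0$ plus the sum of the $k+s$ positive functions $g$.
\end{proof}

\subsection{Prescribing the Arrangement}

Two suitable teeth will add one oval. The local model is the following.

\begin{lem}\label{lem:model}
Let $\varphi(\xi)=\xi+2/(1+\xi^2)$ and $\Phi=\varphi(\xi_1)+\varphi(\xi_2)$. There are regular values of $\Phi$ whose level set consists of one unbounded arc and one oval. The value can be chosen so that the oval lies on either prescribed side of the arc.
\end{lem}

\begin{proof}
The numerator of $\varphi'$ is $(\xi-1)(\xi^3+\xi^2+3\xi-1)$. So $\varphi$ has just two critical points: a local maximum at some $\xi_0\in(0,1)$ with value $M>2$, and a local minimum at $1$ with value $2$. Thus $\Phi$ has one local maximum, two saddles and one local minimum, with values $2M$, $M+2$ and $4$. A regular level set has two ends, in the directions $\pm(1,-1)$. So it consists of one arc and some ovals, and each oval encloses a local extremum.

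Take a level between $M+2$ and $2M$. The function $\Phi$ is below this level on the boundary of the quadrant $\{\xi_1,\xi_2\leq1\}$ and far out in it. The quadrant contains the local maximum, so it contains an oval. No oval can enclose the local minimum, which is the corner of the quadrant. Two ovals around the maximum would bound an annulus containing a further extremum. So there is exactly one oval, and it lies on the lower side of the arc. For a level between $4$ and $M+2$, the same argument with the quadrant $\{\xi_1,\xi_2\geq\xi_0\}$ gives exactly one oval on the upper side.
\end{proof}

\begin{proof}[Proof of \Cref{thm:ovals}(1)]
Every arrangement of $k$ circles arises from a single circle by $k-1$ steps, each of which adds an empty circle in one complementary region. We realize each step with two new teeth, disjoint from each other and from all earlier ones. In the end there are $2k-2$ teeth and $2k-1$ gaps, and \Cref{lem:teeth} gives a polycon of degree $8k-1$.

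So let $F=\Omega_0+\sum g$ be the function constructed so far, and assume that $0$ is a regular value of $F$ on $D$. Let $Z_F\subset D$ be its zero set, and let $U$ be the region that is to receive a new oval. Choose two inner points $(0,b_1)$ and $(0,b_2)$ of $E$ outside the existing teeth. Only finitely many lines through them are tangent to $Z_F$. Hence there is a point $p\in Z_F\cap\partial U$ such that both lines $m_j$ joining $p$ to $(0,b_j)$ are transversal to $Z_F$.

Let $\kappa_j$ be the slope of $m_j$. By transversality at $p$, there are constants $A_j\neq0$ such that the coordinates $w_j=A_j(y-b_j-\kappa_jx)$ satisfy $F=w_1+w_2+O(|w|^2)$ near $p$. Fix $\beta\in\R$, let $x_p>0$ be the first coordinate of $p$, and for small $h>0$ take the two teeth with
\[
b=b_j+\frac{\beta h}{A_j},\qquad\kappa=\kappa_j,\qquad a=\frac{h^2}{A_j^2x_p},\qquad\eta=\frac{x_ph^3}{A_j^2}.
\]
They shrink to the points $(0,b_j)$ as $h\to0$. With $\xi_j=w_j/h-\beta$ and $\rho=x/x_p$, their functions are
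\[
g_j=\frac{2h}{\rho\,(\xi_j^2+\rho-\delta_j)},\qquad\delta_j=\frac{x_p^2h^4}{A_j^2}.
\]
Uniformly on $D$ we therefore have
\begin{equation}\label{eq:est}
g_j=O(h),\qquad\frac{\partial g_j}{\partial w_i}=O(h)\ \ (i\neq j),\qquad\frac{\partial g_j}{\partial w_j}=O\bigl((1+|\xi_j|)^{-3}+h\bigr).
\end{equation}

Put $F_s=F+s(g_1+g_2)$ for $0\leq s\leq1$. As $h\to0$, we have
\begin{equation}\label{eq:limit}
\frac{F_s}{h}\longrightarrow\xi_1+\xi_2+2\beta+\frac{2s}{1+\xi_1^2}+\frac{2s}{1+\xi_2^2}
\end{equation}
in $C^1$ on bounded sets of the $\xi$-plane, uniformly in $s$. For $s=1$ the limit is $\Phi+2\beta$. By \Cref{lem:model}, we can choose $\beta$ so that its zero set is an arc together with an oval, where the oval lies on the side on which the sign is that of $F$ on $U$.

Let $B=\{\xi_1^2+\xi_2^2\leq R^2\}$, with $R$ large and independent of $h$. The zeros of the limit \eqref{eq:limit} on $\partial B$ lie near the directions $\pm(1,-1)$, where its gradient is close to $(1,1)$. So for small $h$ and all $s$, the zero set of $F_s$ crosses $\partial B$ transversally in exactly two points. Inside $B$ it is an arc for $s=0$. For $s=1$ it is an arc together with an oval on the prescribed side.

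We claim that for small $h$, no $F_s$ has a singular zero in $D\setminus B$. Otherwise such zeros accumulate, as $h\to0$, at a point $z\in Z_F$. We use \eqref{eq:est} in three cases.
\begin{enumerate}
\item If $z\notin m_1\cup m_2$, then $\nabla g_1$ and $\nabla g_2$ tend to zero near $z$. But $\nabla F(z)\neq0$.
\item If $z\in m_j\setminus\{p\}$, then the derivatives of $g_1$ and $g_2$ in the direction of $m_j$ tend to zero near $z$. But that of $F$ is non-zero at $z$, by transversality.
\item If $z=p$, then each of the zeros satisfies $|\xi_j|\geq R/2$ for some $j$. There we have $\partial F_s/\partial w_j=1+O(R^{-3})+o(1)>0$.
\end{enumerate}
Each case is contradictory, which proves the claim. Since also $F_s>0$ on $\partial D$, the zero sets of $F_s$ outside $B$ form an isotopy. Thus $0$ is a regular value of $F_1$, and its zero set has the topological type of $Z_F$ with one empty oval added in $U$.
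\end{proof}

\subsection{Counting Ovals}

\begin{proof}[Proof of \Cref{thm:ovals}(2)]
By Harnack's theorem, a curve of degree $d-3$ has at most $\frac12(d-4)(d-5)+1$ ovals. This gives the upper bound.

For the lower bound, fix a round disc $B\subset\{\Omega_0<0\}\cap D$ and $r\geq2$ inner points $(0,b_i)$ of $E$. Through each of these points draw $r$ general lines passing very close to the centre of $B$. Lines through different points $(0,b_i)$ then cross in $B$, and no three meet there. So there are $\frac12r^3(r-1)$ crossings, and the lines cut $B$ into more than this many cells. Mark a point in each cell.

Divide the interval of length $2r\eta$ around $(0,b_i)$ into $r$ equal bases. Over them place teeth with $a=\eta^{3/2}$, whose slopes are those of the $r$ lines through $(0,b_i)$, in increasing order. The strips of these teeth are disjoint for $x>0$. At the ends of its base, each parabola points strictly into its own strip. Also, the teeth lie in $\{x\leq\eta^{1/2}\}$. So \Cref{lem:teeth} applies for small $\eta$.

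On the line belonging to a tooth we have $c=\eta^{3/2}x+O(\eta^2)$. Hence $g\to+\infty$ uniformly on the part of this line in $D$, as $\eta\to0$. At the marked points $g\to0$. So for small $\eta$, the function $F=\Omega_0+\sum g$ is negative at the marked points, and positive on $\partial D$ and on all $r^2$ lines within $D$. Since $\partial g/\partial a<0$ on $D$, Sard's theorem allows us to change one parameter $a$ slightly so that $0$ is a regular value of $F$.

The marked points are pairwise separated by the lines. Each is therefore surrounded by an oval of $\{F=0\}$ that meets no line, and these ovals are distinct. With $r^2$ teeth and $r+1$ gaps, \Cref{lem:teeth} yields
\[
N(2r^2+2r+7)\geq\tfrac12r^3(r-1).
\]
Taking the largest $r$ with $2r^2+2r+7\leq d$ gives $N(d)\geq\frac18d^2-O(d^{3/2})$.
\end{proof}

\appendix

\section{A Note on the Origin of \Cref{ex:parabolas}}

This appendix is motivation only, and no proof depends on it. The canonical function of a non-convex quadrilateral is negative near its reflex vertex. This does not contradict \Cref{conj:W}, because the two lines through that vertex enter the interior. A thin conic, however, can follow a side of the quadrilateral and turn back at the vertex. Replacing both offending lines with such conics restores regularity, while the canonical function changes little away from the two lines.

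In \Cref{ex:parabolas}, the quadrilateral has vertices $(0,0)$, $(T^2,-T)$, $(-T,T^2)$ and a point at infinity, with $T=5$. After rescaling by $T^{-2}$, the parabolas become thinner as $T$ grows. For general $T$, additivity gives
\[
(T+1)\,s^2\,\Omega(-s,-s)=\frac{2s}{T}+1-T+\frac{2T}{s+1}.
\]
The right-hand side is smallest at $s=T-1$, where it equals $5-T-2/T$. The first integer $T\geq2$ for which this is negative is $T=5$.

\end{document}
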